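\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{cons}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\angles}[1]{\left\langle #1\right\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}

\title[Small varieties without tensor-generating line bundles]{Small varieties without\\ tensor-generating line bundles}
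\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We show that a smooth complete toric variety of dimension $n$ and Picard number $\rho$ can fail to have a tensor-generating line bundle exactly when $n\geq 4$ and $\rho\geq 4$.  This answers a question of Ito, Zeng, and Zeng.  Among all smooth complete complex varieties without such a line bundle, we prove that the least dimension is four and the least Picard number is two.
\end{abstract}

\maketitle

The powers of an ample line bundle generate the derived category of a smooth projective variety \cite{Orl09}.  A line bundle on a complete variety $X$ is called \emph{$\otimes$-generating} if its powers, positive and negative, classically generate the category of perfect complexes on $X$.  Ito introduced this condition in order to extend the Bondal--Orlov reconstruction theorem \cite{Ito25}, and Ito and Olander characterized it by a criterion of Nakai--Moishezon type \cite{IO25}.

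Unlike ample line bundles, $\otimes$-generating line bundles exist on many varieties that are not projective.  Smooth complete varieties with none were found by Ito, Zeng, and Zeng, who proved that a product of two positive-dimensional complete toric varieties has one only if it is projective \cite{IZZ26}.  Their smallest smooth example is the product of $\PP^1$ with Oda's nonprojective threefold, which has dimension four and Picard number five.

In \cite[\S 5]{IZZ26} they raise the problem of finding the least dimension and Picard number of a smooth example.  Since smooth complete toric varieties of Picard number at most three are projective \cite{KS91}, they ask specifically whether there is a toric example of Picard number four.  We show that there is.

\begin{thm*}[\ref{thm:toric}]
	For each $n\geq 4$ there is a smooth complete toric variety $X_n$ (see Construction~\ref{cons:X}) which
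	\begin{itemize}
		\item  has dimension $n$ and Picard number four,
		\item  carries no $\otimes$-generating line bundle.
	\end{itemize}
	A smooth complete toric variety of dimension $n$ and Picard number $\rho$ with no $\otimes$-generating line bundle exists if and only if $n\geq 4$ and $\rho\geq 4$.
\end{thm*}

The variety $X_n$ is obtained from $\PP^n$ by blowing up the sides of a coordinate triangle in cyclic order, following Hironaka's gluing method \cite[Appendix~B, Example~3.4.1]{Har77}.  For $n=3$ this is Oda's threefold \cite{Oda78}, which does have a $\otimes$-generating line bundle, as does every simplicial complete toric threefold \cite{IZZ26}.  We extend that existence result to all complete normal $\QQ$-factorial threefolds.  The bound on the Picard number, on the other hand, is special to toric varieties.

\begin{thm*}[\ref{thm:general}]
	Consider smooth complete complex varieties of dimension $n$ and Picard number $\rho$.
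	\begin{itemize}
		\item  If $n\leq 3$ or $\rho=1$ then each of them has a $\otimes$-generating line bundle.
		\item  If $n\geq 4$ and $\rho\geq 3$, or if $n\geq 10$ and $\rho=2$, then at least one of them has none.
	\end{itemize}
\end{thm*}

This determines both the least dimension and the least Picard number.  We do not decide whether they can be attained together: the cases $\rho=2$ and $4\leq n\leq 9$ remain open.

By the Ito--Olander criterion, a $\otimes$-generating line bundle assigns a sign to each positive-dimensional subvariety.  Two subvarieties covered by curves of the same class must receive the same sign.  This is the phenomenon seen on $\PP^1\times\PP^1$ in \cite{IZZ26}, where a $\otimes$-generating line bundle has degrees of equal sign on the two rulings.  Each of our examples contains a chain of subvarieties that forces a common sign on several curve classes whose sum is zero.  Section~\ref{sec:signs} sets up this argument and Section~\ref{sec:example} displays it for the fourfold $X_4$.

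\section{Notation}

Varieties are integral separated schemes of finite type over $\CC$, and subvarieties are closed.  The Picard number of a complete variety $X$ is the rank of $\Pic X$ modulo numerical equivalence.  By a \emph{class} we mean a homomorphism $\gamma\colon\Pic X\to\ZZ$, written $L\mapsto L\cdot\gamma$.  Every complete curve in $X$ has a class.  For a vector bundle $G$ we write $\PP(G)$ for the bundle of lines in $G$, with tautological subbundle $\oh(-1)$.

A line bundle $L$ on a complete variety $Z$ is \emph{big} if $\limsup_{k\to\infty}h^0(Z,L^k)/k^{\dim Z}>0$.  The only fact about derived categories that we need is the following.

\begin{thm}[{\cite[Theorem~1.1]{IO25}}]\label{thm:IO}
	A line bundle $L$ on a complete variety $X$ is $\otimes$-generating if and only if for each subvariety $Z\subseteq X$, including $X$ itself, either $L|_Z$ or $L^{-1}|_Z$ is big.
\end{thm}

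Our toric conventions follow \cite{CLS11}.  Let $\Sigma$ be a smooth complete fan in a lattice $N$ with dual $M$.  We identify each ray with its primitive generator $u$ and write $D_u$ for the corresponding divisor.  For a cone $\tau\in\Sigma$ let $V(\tau)$ be the orbit closure, and let $\lk\tau$ be the set of rays $u\notin\tau$ with $\cone(\tau,u)\in\Sigma$.

A \emph{relation} is a formal sum $\beta=\sum_u\beta_u[u]$ with integer coefficients such that $\sum_u\beta_uu=0$ in $N$.  It defines a class by
\[\oh\Bigl(\sum_u a_uD_u\Bigr)\cdot\beta=\sum_u a_u\beta_u.\]

\section{Construction of toric varieties}\label{sec:construction}

Fix $n\geq 3$.  Name the rays in the fan of $\PP^n$ as $e_1,e_2,e_3,f_1,\ldots,f_{n-2}$, so that they sum to zero and any $n$ of them form a basis of $N$.  Subscripts $i$ are read modulo $3$.  Put $F=\{f_1,\ldots,f_{n-2}\}$ and
\[\kappa_i=\cone(e_i,F),\qquad \sigma_i=\cone(e_i,e_{i+1},F),\qquad g_i=e_i+f_1+\cdots+f_{n-2}.\]
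The $V(\kappa_i)$ are the three sides of a coordinate triangle in $\PP^n$ and the $V(\sigma_i)$ are its vertices.  The maximal cone $\sigma_i$ has $\kappa_i$ and $\kappa_{i+1}$ as facets, and the maximal cones other than $\sigma_1,\sigma_2,\sigma_3$ contain none of the $\kappa_i$.

\begin{cons}\label{cons:X}
	Subdivide each $\sigma_i$ by taking the star subdivision at $g_i$ and then the star subdivision at $g_{i+1}$.  Leave the other maximal cones unchanged.  Let $\Sigma_n$ be the resulting collection of cones and $X_n$ the associated toric variety.
\end{cons}

\begin{lem}\label{lem:fan}
	The collection $\Sigma_n$ is a smooth complete fan, and $X_n$ has Picard number four.  If $n\geq 4$ then $\tau_i=\cone(g_i,e_{i+1})$ belongs to $\Sigma_n$ and
	\begin{equation}\label{eq:link}
		\{e_i,g_{i+1}\}\cup F\subseteq\lk\tau_i.
	\end{equation}
\end{lem}

\begin{proof}
	A proper face of $\sigma_i$ contains at most one of $\kappa_i$ and $\kappa_{i+1}$.  Hence the subdivision of $\sigma_i$ induces on each of these two facets its star subdivision, and it leaves the other facets unchanged.  The subdivisions of the maximal cones therefore agree on their intersections, and $\Sigma_n$ is a complete fan.  It is smooth because every star subdivision is taken at the sum of the generators of a cone in a smooth fan.  There are $n+4$ rays, so the Picard number is four.

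	The first subdivision of $\sigma_i$ has maximal cones $\cone(g_i,e_{i+1},F)$ and
	\begin{equation}\label{eq:cones1}
		\cone(g_i,e_i,e_{i+1},F\setminus\{f_k\}),\qquad 1\leq k\leq n-2.
	\end{equation}
	Only the former contains $\kappa_{i+1}$.  The second subdivision replaces it with $\cone(g_i,g_{i+1},F)$ and
	\begin{equation}\label{eq:cones2}
		\cone(g_i,g_{i+1},e_{i+1},F\setminus\{f_k\}),\qquad 1\leq k\leq n-2.
	\end{equation}
	All cones in \eqref{eq:cones1} and \eqref{eq:cones2} contain $\tau_i$, so $e_i$ and $g_{i+1}$ lie in $\lk\tau_i$.  If $n\geq 4$ then each element of $F$ belongs to $F\setminus\{f_k\}$ for some $k$, so it lies in $\lk\tau_i$ as well.
\end{proof}

We will use the relations
\begin{equation}\label{eq:relations}
	\lambda_i=[g_i]+[e_{i+1}]+[e_{i+2}],\qquad \varphi_i=[e_i]+[f_1]+\cdots+[f_{n-2}]-[g_i],
\end{equation}
together with the differences
\begin{equation}\label{eq:difference}
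	\varphi_i-\varphi_{i+1}=[e_i]+[g_{i+1}]-[g_i]-[e_{i+1}].
\end{equation}

\section{Signs of subvarieties}\label{sec:signs}

Let $X$ be a complete variety and $Z\subseteq X$ a subvariety of positive dimension.  A line bundle and its inverse cannot both be big on $Z$.  If $L$ is $\otimes$-generating then by Theorem~\ref{thm:IO} there is thus a unique sign $s_L(Z)=\pm 1$ for which $L^{s_L(Z)}|_Z$ is big.

\begin{defn}\label{def:positive}
	A class $\gamma$ is \emph{positive on $Z$} if $L\cdot\gamma>0$ for all $L\in\Pic X$ such that $L|_Z$ is big.
\end{defn}

A sum of classes that are positive on $Z$ is again positive on $Z$.

\begin{lem}\label{lem:signs}
	If $L$ is $\otimes$-generating and $\gamma$ is positive on $Z$ then $L\cdot\gamma$ is nonzero and has sign $s_L(Z)$.  In particular, if $\gamma$ is also positive on $Z'$ then $s_L(Z)=s_L(Z')$.
\end{lem}

\begin{proof}
	Apply Definition~\ref{def:positive} to $L^{s_L(Z)}$.
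\end{proof}

There are two standard sources of positive classes.  The first uses the description of bigness by polytopes, on which the toric criterion of \cite{IZZ26} is also based.

\begin{lem}\label{lem:relation}
	Let $\tau$ be a cone in a smooth complete fan and let $\beta$ be a nonzero relation supported on the rays of $\tau$ and $\lk\tau$.  If $\beta_u\geq 0$ for all $u\in\lk\tau$ then $\beta$ is positive on $V(\tau)$.
\end{lem}

\begin{proof}
	Let $L=\oh(\sum a_uD_u)$ be big on $V(\tau)$.  After adding the divisor of a character we may assume that $a_u=0$ for the rays $u$ of $\tau$.  The polytope of $L|_{V(\tau)}$ is then
	\[\{m\in\tau^\perp\subseteq M\otimes\RR\ :\ a_u+\angles{m,u}\geq 0\text{ for all }u\in\lk\tau\}.\]
	Lattice points in its dilates index the sections of the powers of $L|_{V(\tau)}$, so it has an interior point $m$ in $\tau^\perp$.  No $u\in\lk\tau$ vanishes identically on $\tau^\perp$, so all of the inequalities are strict at $m$.  Since $\beta$ is a relation,
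	\[L\cdot\beta=\sum_u\beta_u\bigl(a_u+\angles{m,u}\bigr)=\sum_{u\in\lk\tau}\beta_u\bigl(a_u+\angles{m,u}\bigr).\]
	The rays of $\tau$ are linearly independent, so $\beta_u>0$ for some $u\in\lk\tau$ and the sum is positive.
\end{proof}

Say that a class $\gamma$ \emph{covers} $Z$ if the union of the irreducible curves in $Z$ of class $\gamma$ is dense.

\begin{lem}\label{lem:cover}
	If $\gamma$ covers $Z$ then $\gamma$ is positive on $Z$.
\end{lem}

\begin{proof}
	Let $L|_Z$ be big, and use Chow's lemma to choose a birational morphism $\pi\colon Z'\to Z$ with $Z'$ projective.  Some positive power of $\pi^*L$ has the form $A(D)$ with $A$ ample and $D$ effective \cite[Corollary~2.2.7]{Laz04}.  There is a curve of class $\gamma$ through a point outside $\pi(D)$ near which $\pi$ is an isomorphism.  Its strict transform has positive degree on $A$ and nonnegative degree on $D$.
\end{proof}

\section{Example}\label{sec:example}

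Let $n=4$.  The rays of $\Sigma_4$ are the columns below.
\[\begin{array}{rrrrrrrr}
	e_1 & e_2 & e_3 & f_1 & f_2 & g_1 & g_2 & g_3\\\hline
	1 & 0 & 0 & 0 & -1 & 0 & -1 & -1\\
	0 & 1 & 0 & 0 & -1 & -1 & 0 & -1\\
	0 & 0 & 1 & 0 & -1 & -1 & -1 & 0\\
	0 & 0 & 0 & 1 & -1 & 0 & 0 & 0
\end{array}\]
There are $17$ maximal cones, spanned for $i\in\{1,2,3\}$ and $k\in\{1,2\}$ by
\[\{e_1,e_2,e_3,f_k\},\qquad\{g_i,e_i,e_{i+1},f_k\},\qquad\{g_i,g_{i+1},e_{i+1},f_k\},\qquad\{g_i,g_{i+1},f_1,f_2\}.\]

The group $\Pic X_4$ has a basis consisting of the pullback $H$ of a hyperplane in $\PP^4$ and the exceptional divisors $E_i=D_{g_i}$.  For $L=\oh(dH-b_1E_1-b_2E_2-b_3E_3)$ we have $L\cdot\lambda_i=d-b_i$ and $L\cdot\varphi_i=b_i$.  Figure~\ref{fig:table} lists the classes to which we will apply Lemma~\ref{lem:relation}.

\begin{figure}[h]
	\begin{tabular}{|c|c|c|c|}\hline
		cone & subvariety & positive classes & degrees of $L$\\\hline
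		$0$ & $X_4$ & $\lambda_1,\ \lambda_2,\ \lambda_3$ & $d-b_1,\ d-b_2,\ d-b_3$\\\hline
		$\cone(g_i)$ & $E_i$ & $\lambda_{i-1},\ \varphi_i$ & $d-b_{i-1},\ b_i$\\\hline
		$\tau_i$ & $V(\tau_i)$ & $\varphi_i,\ \varphi_i-\varphi_{i+1}$ & $b_i,\ b_i-b_{i+1}$\\\hline
	\end{tabular}
	\caption{positive classes on subvarieties of $X_4$}
	\label{fig:table}
\end{figure}

If $L$ were $\otimes$-generating then the degrees in each row would be nonzero and of one sign.  Consecutive rows share an entry, so $b_1-b_2$, $b_2-b_3$, and $b_3-b_1$ would be all positive or all negative.

\begin{rem}
	The surface $V(\tau_i)$ is the blowup of $\PP^2$ at a point.  The class $\varphi_i$ is that of a general line, and $\varphi_i-\varphi_{i+1}$ is that of a line through the point.  In Oda's threefold $V(\tau_i)$ is only a curve of class $\varphi_i-\varphi_{i+1}$, so the last row is no longer tied to the others.
\end{rem}

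\section{Line bundles on \texorpdfstring{$X_n$}{Xn} and its blowups}

\begin{thm}\label{thm:toric}
	For $n\geq 4$ the variety $X_n$ from Construction~\ref{cons:X} has no $\otimes$-generating line bundle.  A smooth complete toric variety of dimension $n$ and Picard number $\rho$ with no $\otimes$-generating line bundle exists if and only if $n\geq 4$ and $\rho\geq 4$.
\end{thm}

The obstruction involves only cones of small dimension, which lets us treat $X_n$ and its blowups together.

\begin{lem}\label{lem:obstruction}
	Let $n\geq 4$ and let $\Sigma$ be a smooth complete fan in $N$ containing all cones of $\Sigma_n$ of dimension at most three.  Then the toric variety $X$ of $\Sigma$ has no $\otimes$-generating line bundle.
\end{lem}

\begin{proof}
	The expressions \eqref{eq:relations} are relations among the rays of $\Sigma$, and \eqref{eq:link} holds in $\Sigma$ because it concerns cones of dimension three.  Taking faces of the cones given by \eqref{eq:link} for $\tau_i$ and $\tau_{i-1}$ shows that
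	\begin{equation}\label{eq:link2}
		\{g_{i-1},e_i,e_{i+1}\}\cup F\subseteq\lk\cone(g_i).
	\end{equation}

	Suppose that $L$ is $\otimes$-generating.  We apply Lemmas~\ref{lem:relation} and~\ref{lem:signs} three times.

	The relation $\lambda_{i-1}=[g_{i-1}]+[e_i]+[e_{i+1}]$ has nonnegative coefficients, so it is positive on $X$.  By \eqref{eq:link2} it is also positive on $D_{g_i}$.  Thus $s_L(D_{g_i})=s_L(X)$.

	The only negative coefficient of $\varphi_i$ is at $g_i$, and the rest of its support is $\{e_i\}\cup F$.  By \eqref{eq:link2} and \eqref{eq:link} it is positive on both $D_{g_i}$ and $V(\tau_i)$.  Thus $s_L(V(\tau_i))=s_L(D_{g_i})$.

	Finally, by \eqref{eq:difference} the negative coefficients of $\varphi_i-\varphi_{i+1}$ are at the two rays of $\tau_i$, and the rest of its support lies in $\lk\tau_i$.  Thus it is positive on $V(\tau_i)$.

	It follows that the three integers $L\cdot(\varphi_i-\varphi_{i+1})$ are nonzero with the common sign $s_L(X)$.  This is impossible because their sum is zero.
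\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
	Let $n\geq 4$ and $\rho\geq 4$.  Starting from $X_n$, blow up a torus fixed point $\rho-4$ times.  By Lemma~\ref{lem:fan} the result is smooth and complete with Picard number $\rho$.  Each blowup subdivides one cone of dimension $n$ and preserves all cones of smaller dimension, so Lemma~\ref{lem:obstruction} applies.

	Conversely, a smooth complete toric variety with $\rho\leq 3$ is projective \cite{KS91}, and an ample line bundle is $\otimes$-generating.  The case $n\leq 3$ is proved in \cite{IZZ26}, and it also follows from Lemma~\ref{lem:threefold} below.
\end{proof}

\section{Smooth complete varieties in general}

We now drop the assumption that $X$ is toric.

\begin{thm}\label{thm:general}
	A smooth complete variety of dimension $n$ and Picard number $\rho$ has a $\otimes$-generating line bundle if $n\leq 3$ or $\rho=1$.  If $n\geq 4$ and $\rho\geq 3$, or if $n\geq 10$ and $\rho=2$, then there is a smooth complete variety with these invariants that has no $\otimes$-generating line bundle.
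\end{thm}

We begin with existence.  Recall that the complement of a nonempty affine open subset of a complete normal variety has pure codimension one.  If the variety is $\QQ$-factorial then this complement is the support of an effective Cartier divisor.

\begin{lem}\label{lem:threefold}
	Every complete normal $\QQ$-factorial variety $X$ of dimension at most three has a $\otimes$-generating line bundle.
\end{lem}

\begin{proof}
	Choose a birational morphism $\pi\colon X'\to X$ with $X'$ projective.  Since $X$ is normal, $\pi$ is an isomorphism over an open set $U$ whose complement has codimension at least two.  Thus $X\setminus U$ consists of finitely many points and finitely many curves $C_1,\ldots,C_r$.  Let $A$ be ample on $X'$.  Since $X$ is $\QQ$-factorial, after replacing $A$ with a power we may assume that $A|_U$ extends to a line bundle $\bar A$ on $X$.

	For each $j$ choose an affine open subset of $X$ meeting $C_j$, and an effective Cartier divisor whose support is its complement.  This divisor does not contain $C_j$, but it meets $C_j$ because $C_j$ is complete.  So it has positive degree on $C_j$.  The classes of the $C_j$ are therefore nonzero, and there is a single $P\in\Pic X$ with $P\cdot C_j\neq 0$ for all $j$.

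	Let $L=\bar A^k\otimes P$.  For large $k$ we have $L\cdot C_j\neq 0$ for all $j$, and $A^k\otimes\pi^*P$ is very ample.  The sections of the latter restrict to sections of $L|_U$, which extend to $X$ by normality and define an immersion of $U$.  Hence $L$ is big on each subvariety meeting $U$.  The only other subvarieties of positive dimension are the $C_j$, and on each of them $L$ or $L^{-1}$ is ample.  Now apply Theorem~\ref{thm:IO}.
\end{proof}

For Picard number three we replace the triangle in Construction~\ref{cons:X} with a cycle of two curves, as in Hironaka's original threefold.

\begin{lem}\label{lem:three}
	For each $n\geq 4$ there is a smooth complete variety of dimension $n$ and Picard number three with no $\otimes$-generating line bundle.
\end{lem}

\begin{proof}
	Let $\Gamma_1$ and $\Gamma_2$ be a line and a smooth conic in a plane in $\PP^n$, meeting at two distinct points $p_1$ and $p_2$.  Throughout this proof $\{i,j\}=\{1,2\}$.  Over $\PP^n\setminus\{p_j\}$ blow up $\Gamma_i$ and then the strict transform of $\Gamma_j$.  The two results agree over $\PP^n\setminus\{p_1,p_2\}$ and glue to a smooth variety $X$ that is proper over $\PP^n$.  The group $\Pic X$ is generated by the pullback $H$ of a hyperplane and the exceptional divisors $E_1$ and $E_2$.

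	Let $\varphi_i$ be the class of a line in a general fiber of $E_i\to\Gamma_i$.  Let $\eta$ be the class of a general line in $\PP^n$, and $\eta_j$ the class of the strict transform of a general line meeting $\Gamma_j$.  Their degrees on $(H,E_i,E_j)$ are
	\[\varphi_i=(0,-1,0),\qquad\eta=(1,0,0),\qquad\eta_j=(1,0,1).\]
	In particular the Picard number is three.  The class $\varphi_i$ covers $E_i$, while $\eta$ and $\eta_j$ cover $X$.

	Near $p_i$ the strict transform of $\Gamma_j$ meets the first exceptional divisor transversally, at one point $q_i$ of the fiber $\PP^{n-2}$ over $p_i$.  The strict transform $Z_i\subset X$ of this fiber is its blowup at $q_i$.  Lines missing $q_i$ have class $\varphi_i$, and the strict transforms of lines through $q_i$ have class $\varphi_i-\varphi_j$.  Since $n-2\geq 2$, both classes cover $Z_i$.

	We next find a class that is positive on both $E_i$ and $X$.  Let $\mathcal N$ be the normal bundle of $\Gamma_i$ in $\PP^n$.  Let $\mathcal N'$ be the bundle on $\Gamma_i$ that agrees with $\mathcal N$ away from $p_j$, and near $p_j$ with the normal bundle of the strict transform of $\Gamma_i$ in the blowup of $\Gamma_j$.  Then $E_i$ is the blowup of $\PP(\mathcal N')$ at $q_i$, and $\oh(E_i)|_{E_i}$ is the pullback of the tautological subbundle.  The divisor $E_j$ cuts out on $E_i$ the fiber over $p_j$ plus the exceptional divisor over $q_i$.

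	Choose local coordinates $x,y,z_1,\ldots,z_{n-2}$ at $p_j$ in which $\Gamma_i$ is the $x$-axis and $\Gamma_j$ is the $y$-axis.  The blowup of $\Gamma_j$ has coordinates $x,y,z_k/x$ along the strict transform of $\Gamma_i$, so $\mathcal N'$ is generated by $\partial_y$ and the $x\partial_{z_k}$.  Thus $\mathcal N(-p_j)\subseteq\mathcal N'\subseteq\mathcal N$.  The bundle $\mathcal N(-p_j)$ is globally generated because $\mathcal N$ is a quotient of $\oh_{\PP^n}(1)^{\oplus(n+1)}|_{\Gamma_i}$.  Since $\Gamma_i\simeq\PP^1$, it follows that $\mathcal N'$ is globally generated.

	A general section of $\mathcal N'$ vanishes nowhere and defines a curve in $\PP(\mathcal N')$ missing $q_i$, and these curves sweep out a dense set.  The tautological subbundle is trivial on them, so their class in $X$ is
	\[(\deg\Gamma_i,0,1)=(\deg\Gamma_i-1)\eta+\eta_j.\]
	By Lemma~\ref{lem:cover} this class is positive on $E_i$ and on $X$.

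	If $L$ were $\otimes$-generating then Lemma~\ref{lem:signs} would give $s_L(X)=s_L(E_i)=s_L(Z_i)$ for $i=1,2$.  Then $L\cdot(\varphi_1-\varphi_2)$ and $L\cdot(\varphi_2-\varphi_1)$ would be nonzero with the same sign, a contradiction.
\end{proof}

For Picard number two we use another classical source of nonprojective varieties, which is to flip only one component of the exceptional locus of a small contraction.  We need a contraction whose components have images of positive dimension.

\begin{cons}\label{cons:Y}
	Let $B\subset\PP^4=\PP(V)$ be a general quintic threefold, with hyperplane class $h$.  Then $\Pic B=\ZZ h$, and $B$ contains exactly $2875$ lines, each with normal bundle $\oh(-1)^{\oplus 2}$ \cite{Kat86}.  Regard $T=T_{\PP^4}(-2)|_B$ as the subbundle of $\bigwedge^2V\otimes\oh_B$ with fiber $x\wedge V$ at $[x]$.  For $n\geq 10$ put
	\[G=T\oplus T\oplus\oh_B(-1)^{\oplus(n-10)}\subseteq W\otimes\oh_B,\qquad W=\textstyle\bigwedge^2V\oplus\bigwedge^2V\oplus V^{\oplus(n-10)}.\]
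	Let $Y=\PP(G)$ and let $\psi\colon Y\to\PP(W)$ be the induced morphism.
\end{cons}

The variety $Y$ is smooth and projective of dimension $n$, and $\Pic Y$ has basis $h$ and $\psi^*\oh(1)$.

The fiber of $\psi$ over $[\omega_1,\omega_2,v_1,\ldots,v_{n-10}]$ consists of the points $[x]\in B$ with $x\wedge\omega_1=x\wedge\omega_2=0$ and $x\wedge v_k=0$ for all $k$.  These equations have at most one solution in $\PP^4$ unless every $v_k$ vanishes and $\omega_1,\omega_2$ are multiples of the Pl\"ucker vector of a single line $\ell$.  In that case the fiber is $\ell\cap B$.  Hence the fibers of positive dimension lie over finitely many disjoint lines $\Lambda_\ell\subset\PP(W)$, one for each line $\ell\subset B$.

For such a line we have $G|_\ell\simeq\oh^{\oplus 2}\oplus\oh(-1)^{\oplus(n-4)}$, and the preimage of $\Lambda_\ell$ is
\[Z_\ell=\PP(\oh_\ell^{\oplus 2})=\ell\times\PP^1.\]
The normal bundle of $Z_\ell$ in $\PP(G|_\ell)$ is $\oh(-1,1)^{\oplus(n-4)}$, and that of $\PP(G|_\ell)$ in $Y$ restricts to $\oh(-1,0)^{\oplus 2}$.  The resulting extension splits because $H^1(Z_\ell,\oh(0,1))=0$, so
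\begin{equation}\label{eq:normal}
	\mathcal N_{Z_\ell/Y}\simeq\oh_\ell(-1)\boxtimes Q,\qquad Q=\oh_{\PP^1}(1)^{\oplus(n-4)}\oplus\oh_{\PP^1}^{\oplus 2}.
\end{equation}

Fix one line $\ell\subset B$ and let $\pi\colon\tilde Y\to Y$ be the blowup of $Z_\ell$.  By \eqref{eq:normal} its exceptional divisor is $E=\ell\times\PP(Q)$, with $\oh(E)|_E=\oh_\ell(-1)\boxtimes\oh_{\PP(Q)}(-1)$.

\begin{lem}\label{lem:flip}
	There is a morphism $c\colon\tilde Y\to X$ onto a smooth complete variety which is an isomorphism away from $E$, and which restricts on $E$ to the projection onto a subvariety $\PP(Q)\subset X$.
\end{lem}

\begin{proof}
	Let $U\subseteq\PP(W)$ be the complement of the lines $\Lambda_{\ell'}$ with $\ell'\neq\ell$, and let $\tilde Y_U$ be its preimage in $\tilde Y$.  The fibers of $\tilde Y_U\to U$ of positive dimension are the products $\ell\times\PP^{n-3}\subset E$ over the points of $\Lambda_\ell$.  The divisor $D=-\pi^*h-E$ restricts to $\oh(0,1)$ on each of them, so it is nef over $U$.  By adjunction $K_{\tilde Y}$ has degree $-2+1=-1$ on $\ell\times\{\mathrm{pt}\}$.  Hence for large $a$ the divisor $aD-K_{\tilde Y}$ is ample on all fibers, and so is ample over $U$.

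	Under these hypotheses the relative basepoint-free theorem \cite[Theorem~3.24]{KM98} says that all large multiples of $D$ are globally generated over $U$.  By Stein factorization we obtain a morphism $c\colon\tilde Y_U\to X_U$ with $c_*\oh=\oh$, where $X_U$ is normal and projective over $U$.  It contracts exactly those curves in the fibers over $U$ on which $D$ has degree zero.  Thus its nontrivial fibers are the curves $\ell\times\{\mathrm{pt}\}$, and it is an isomorphism away from $E$.

	The divisor $E$ is a $\PP^1$-bundle over $\PP(Q)$ whose normal bundle has degree $-1$ on the fibers.  By the Fujiki--Nakano theorem \cite{Nak71,FN72}, it is the exceptional divisor of the blowup of a complex manifold along a submanifold isomorphic to $\PP(Q)$.  That blowup map and $c$ are proper, have the same fibers, and push $\oh$ forward to $\oh$.  Their targets are therefore isomorphic as analytic spaces, so $X_U$ is smooth and contains $\PP(Q)$.

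	Finally glue $X_U$ to $Y\setminus Z_\ell$ over $U\setminus\Lambda_\ell$.  The result $X$ is proper over $U$ and over $\PP(W)\setminus\Lambda_\ell$.  These open sets cover $\PP(W)$, so $X$ is a complete variety.
\end{proof}

\begin{lem}\label{lem:two}
	The variety $X$ from Lemma~\ref{lem:flip} has Picard number two and has no $\otimes$-generating line bundle.
\end{lem}

\begin{proof}
	The smooth varieties $X$ and $Y$ are isomorphic outside subsets of codimension at least two, so $\Pic X\simeq\Pic Y\simeq\ZZ^2$.  Let $L\in\Pic X$ correspond to $L_Y=\oh(ah)\otimes\psi^*\oh(b)$.  Choose a second line $\ell'\subset B$.  The surface $Z_{\ell'}$ is disjoint from $Z_\ell$, so it lies in $X$ and $L|_{Z_{\ell'}}=\oh(a,b)$.  In particular the Picard number is two.

	We have $c^*L=\pi^*L_Y(eE)$ for some integer $e$.  This bundle has degree zero on the contracted curves $\ell\times\{\mathrm{pt}\}$, so $e=a$.  Restricting to $E$ gives
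	\[L|_{\PP(Q)}=\oh_{\PP^1}(b)\otimes\oh_{\PP(Q)}(-a),\]
	where the first factor is pulled back from the base.  Thus $L$ has degree $-a$ on the lines in the fibers of $\PP(Q)\to\PP^1$, and degree $b$ on the curves defined by nowhere vanishing sections of $Q$.  The first class covers $\PP(Q)$, and so does the second because $Q$ is globally generated.

	Suppose that $L$ is $\otimes$-generating.  Lemmas~\ref{lem:cover} and~\ref{lem:signs} applied to $\PP(Q)$ give $-ab>0$.  Applied to the two rulings of $Z_{\ell'}$ they give $ab>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	The case $n\leq 3$ is Lemma~\ref{lem:threefold}.  Suppose that $\rho=1$ and let $L$ be a line bundle that is not numerically trivial.  Given a subvariety $Z$ of positive dimension, choose an affine open set meeting $Z$ and an effective divisor $D$ whose support is its complement.  Then $\oh(D)|_Z$ is big, since for large $k$ the sections of $\oh(kD)|_Z$ include generators for the coordinate ring of $Z\setminus D$.  The divisor $D$ is numerically equivalent to a rational multiple of $L$, and bigness depends only on the numerical class, as one sees on a projective model of $Z$ \cite[Corollary~2.2.8]{Laz04}.  Hence $L|_Z$ or $L^{-1}|_Z$ is big, and $L$ is $\otimes$-generating by Theorem~\ref{thm:IO}.

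	Varieties with no $\otimes$-generating line bundle are given by Theorem~\ref{thm:toric} for $\rho\geq 4$, by Lemma~\ref{lem:three} for $\rho=3$, and by Lemma~\ref{lem:two} for $\rho=2$.
\end{proof}

\end{document}
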